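\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof for spider decompositions and $k$-trees\\
in highly connected star-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Maezawa, Ozeki, Yamamoto and Yashima proved a spider decomposition theorem for $j$-connected star-free graphs, and deduced that a $j$-connected $K_{1,j(k-2)+2}$-free graph has a spanning tree of maximum degree at most~$k$ whenever $k\ge j$. We give a short proof of both results, using only the theorems of Menger and Hall. Their analysis of crossing cut sets is replaced by one observation: if the branch of a spider is taken from a smallest set with the fewest neighbors, then it can always be deleted once the spider has been added.
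\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. We write $V(G)$ and $E(G)$ for the sets of vertices and edges of a graph~$G$, and $d_G(u)$ for the degree of a vertex~$u$. A graph is {\it $K_{1,t}$-free} if no vertex has $t$ pairwise non-adjacent neighbors.

Maezawa, Ozeki, Yamamoto and Yashima~\cite{MOYY} extended ear decompositions to star-free graphs of higher connectivity, and applied the extension to spanning trees of bounded degree. We first recall their two theorems, and then explain how the proof can be simplified.

\subsection{Spider decompositions of star-free graphs}

The starting point is the following result on $2$-connected graphs.

\begin{theorem}[Ku\v{z}el and Teska~\cite{KT}]
\label{KT}
For $t\ge 2$, every $2$-connected $K_{1,t}$-free graph has a $2$-connected spanning subgraph of maximum degree at most~$t$.
\end{theorem}

Let $j\ge 2$, $X\subseteq V(G)$ and $v\in V(G)\setminus X$. A {\it $j$-spider from $v$ to~$X$} is a union of $j$ paths from $v$ to~$X$, called its {\it legs}, such that any two share only~$v$ and each meets $X$ only in its last vertex. The vertex $v$ is the {\it branch}, and the $j$ vertices in $X$ are the {\it feet}. Thus a $2$-spider is an ear with a specified inner vertex. A {\it $j$-spider decomposition} of $G$ is a sequence $F_0,F_1,\dots,F_m$ of subgraphs covering $V(G)$, where $m\ge 0$, $F_0$ is a cycle with at least $j$ vertices, and each $F_i$ with $i\ge 1$ is a $j$-spider to $V(F_0)\cup\dots\cup V(F_{i-1})$.

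\begin{theorem}[Maezawa et al.~{\cite[Theorem 2]{MOYY}}]
\label{spider}
For integers $j,t\ge 2$, every $j$-connected $K_{1,t}$-free graph has a $j$-spider decomposition in which
\begin{itemize}
\item[\rm(i)] no branch of a spider is a foot of a spider, and
\item[\rm(ii)] every vertex is a foot of at most $t-2$ spiders.
\end{itemize}
\end{theorem}

In~\cite{MOYY}, property (i) is asserted only for $j\ge 3$; our proof gives it for $j=2$ as well. The union of the decomposition is a $2$-connected spanning subgraph of maximum degree at most $\max\{j,t\}$, so Theorem~\ref{spider} contains Theorem~\ref{KT}.

\subsection{Application to $k$-trees}

A {\it $k$-tree} of a graph is a spanning tree of maximum degree at most~$k$. Jackson and Wormald derived the next theorem from the toughness condition of Win~\cite{Win}.

\begin{theorem}[Jackson and Wormald~\cite{JW}]
\label{JW}
For integers $j\ge 1$ and $k\ge 3$, every $j$-connected $K_{1,j(k-2)+1}$-free graph has a $k$-tree.
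\end{theorem}

When $k\ge j$, spider decompositions allow the forbidden star to have one more leaf.

\begin{theorem}[Maezawa et al.~{\cite[Theorem 6]{MOYY}}]
\label{main}
For integers $k\ge j\ge 1$, every $j$-connected $K_{1,j(k-2)+2}$-free graph has a $k$-tree.
\end{theorem}

The difficulty in Theorems~\ref{spider} and~\ref{main} is to keep later spiders away from earlier branches. In~\cite[Lemma~10]{MOYY}, this is done by a dichotomy: either some uncovered vertex can be deleted without destroying $j$-connectivity to the covered set, or some spider contains all neighbors of its branch. Its proof takes a smallest component $A$ cut off by $j$ vertices, treats $|A|\le j$ by an exchange and a degree count, and treats $|A|>j$ by uncrossing two cut sets, in two cases. The decomposition is then built from two kinds of steps, and $j=2$ is handled separately.

We require $j$-connectivity only to the set that is covered {\it after} the new spider is added. With this change, any vertex of a smallest set $A$ works as the branch, together with any spider from it. Indeed, a set obstructing the deletion of the branch cannot cross~$A$, and so would lie properly inside~$A$. This is Lemma~\ref{key}, the new ingredient of this paper. It removes the dichotomy, the degree count and the uncrossing, and leaves a construction with one kind of step for all $j\ge 2$.

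The remaining ideas come from~\cite{MOYY}: connectivity to a set, the deletion of branches, the insertion of a vertex into a longest cycle or a largest spider, and the Hall-type selection of feet. The fact that a $j$-spider contains every $j$-cut separating its branch from its feet is also used there, in the case $|A|\le j$. Smallest sets cut off by minimum cuts go back to the atoms of Watkins~\cite{Watkins} and Mader~\cite{Mader}. We assume no result of~\cite{MOYY}.

\subsection{Spanning trees with local degree bounds}

Hasanvand~\cite{H15} (see also~\cite{H17}) proved that a $j$-edge-connected graph $G$ has a spanning tree $T$ with $d_T(u)\le\lceil (d_G(u)-2)/j\rceil+2$ for all~$u$. As noted in~\cite{MOYY}, spiders give a weaker form of this bound for $j$-connected graphs. Our proof yields that form together with a local version of Theorem~\ref{main}. Let $\alpha(u)$ be the largest number of pairwise non-adjacent neighbors of~$u$.

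\begin{corollary}
\label{local}
Let $G$ be a $j$-connected graph with $j\ge 2$, and put $s(u)=\min\{\alpha(u)-1,\,d_G(u)-2\}$. Then $G$ has a spanning tree $T$ with $d_T(u)\le\max\{j,\,\lceil s(u)/j\rceil+2\}$ for all $u\in V(G)$.
\end{corollary}

\section{Preliminaries}

For undefined terms and for the theorems of Menger and Hall, see Diestel~\cite{Diestel}. Given a graph $H$ and $A\subseteq V(H)$, let $H[A]$ be the subgraph induced by~$A$, and let $N_H(A)$ be the set of vertices outside $A$ with a neighbor in~$A$. For $X\subseteq V(H)$, we call $H$ {\it $j$-connected to~$X$} if
\[
|N_H(A)|\ge j\quad\text{for every non-empty } A\subseteq V(H)\setminus X .
\]
The graph $H$ itself need not be connected.

Let $v\in V(H)\setminus X$. By the fan form of Menger's theorem, either $H$ has a $j$-spider from $v$ to~$X$, or some $S\subseteq V(H)\setminus\{v\}$ with $|S|<j$ meets every path from $v$ to~$X$. In the latter case, the component of $H-S$ containing $v$ avoids $X$ and has all its neighbors in~$S$. Hence, if $H$ is $j$-connected to~$X$, there is a $j$-spider from every vertex of $V(H)\setminus X$ to~$X$.

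\subsection{Key lemma}

\begin{lemma}
\label{key}
Let $j\ge 2$, and let $H$ be $j$-connected to a proper subset $X$ of $V(H)$. Then there is a vertex $v\in V(H)\setminus X$ such that, for every $j$-spider $F$ from $v$ to $X$ in~$H$, the graph $H-v$ is $j$-connected to $(X\cup V(F))\setminus\{v\}$.
\end{lemma}

\begin{proof}
Choose a non-empty set $A\subseteq V(H)\setminus X$ with $|N_H(A)|$ minimum and, subject to this, with $|A|$ minimum. Let $v$ be any vertex of~$A$.

Suppose that the conclusion fails for a spider~$F$. Then $|N_{H-v}(B)|<j$ for some non-empty $B\subseteq V(H)\setminus(X\cup V(F))$. Passing to a component of $H[B]$, we may assume that $H[B]$ is connected. Since $H$ is $j$-connected to~$X$, we have $|N_H(B)|=j$ and $v\in N_H(B)$. By the choice of~$A$, also $|N_H(A)|=j$.

The $j$ legs of $F$ start in~$A$, end outside~$A$, and share only~$v$, so they contain $j$ distinct vertices of $N_H(A)$. Thus $N_H(A)\subseteq V(F)$. Now $B\cup\{v\}$ induces a connected graph that meets $A$ and avoids $N_H(A)$, and therefore $B\cup\{v\}\subseteq A$. So $|N_H(B)|=|N_H(A)|$ and $|B|<|A|$, contrary to the choice of~$A$.
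\end{proof}

\section{Proofs}

\subsection{Proof of Theorem~\ref{spider}}
\label{spider_sec}

Let $G$ be $j$-connected and $K_{1,t}$-free, and let $F_0$ be a longest cycle. Since the minimum degree is at least $j\ge 2$, we have $|V(F_0)|>j$. Put $G_0=G$ and $X_0=V(F_0)$. Then $G_0$ is $j$-connected to~$X_0$: if a non-empty set $A$ disjoint from $X_0$ had fewer than $j$ neighbors, these would separate $A$ from a vertex of~$X_0$.

For $i=1,2,\dots$, as long as $X_{i-1}\ne V(G_{i-1})$, let $v_i$ be the vertex given by Lemma~\ref{key} for $G_{i-1}$ and $X_{i-1}$. Let $F_i$ be a $j$-spider from $v_i$ to $X_{i-1}$ in $G_{i-1}$ with as many vertices as possible, and put
\[
G_i=G_{i-1}-v_i,\qquad X_i=(X_{i-1}\cup V(F_i))\setminus\{v_i\}.
\]
By the lemma, $G_i$ is $j$-connected to~$X_i$, so the process continues until $X_m=V(G_m)$. Note that
\[
V(F_0)\cup\dots\cup V(F_i)=X_i\cup\{v_1,\dots,v_i\},
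\]
and that all spiders after $F_i$ avoid $v_1,\dots,v_i$. Hence $F_0,\dots,F_m$ is a $j$-spider decomposition of $G$ satisfying~(i).

To prove (ii), fix a vertex~$u$, and let $F_{h_0},\dots,F_{h_r}$ with $h_0<\dots<h_r$ be the members containing it. Then $u$ is a foot of exactly $r$ spiders, namely $F_{h_1},\dots,F_{h_r}$. For $0\le p\le r$, choose a neighbor $x_p$ of $u$ in $F_{h_p}$. For $q\ge 1$, the vertex $x_q$ is not a foot of $F_{h_q}$, so it lies in no earlier member. In particular, $x_0,\dots,x_r$ are distinct.

Suppose that $x_px_q\in E(G)$ with $p<q$, and write $h=h_p$. Since $x_q$ lies in none of $F_0,\dots,F_h$, we can replace the edge $ux_p$ of $F_h$ by the path $ux_qx_p$. This gives a longer cycle if $h=0$, and a larger $j$-spider from $v_h$ to $X_{h-1}$ in $G_{h-1}$ if $h\ge 1$, a contradiction. Thus $x_0,\dots,x_r$ are pairwise non-adjacent, and
\begin{equation}
\label{feet}
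r\le\alpha(u)-1 .
\end{equation}
As $G$ is $K_{1,t}$-free, this gives $r\le t-2$. \qed

\subsection{Proof of Theorem~\ref{main}}
\label{main_sec}

If $j=1$, then $G$ is connected and $K_{1,k}$-free. In a depth-first search tree, the children of a vertex are pairwise non-adjacent in~$G$, so there are at most $k-1$ of them. Such a tree is therefore a $k$-tree.

Let $j\ge 2$, and take $F_0,\dots,F_m$ from Theorem~\ref{spider} with $t=j(k-2)+2$. For $I\subseteq\{1,\dots,m\}$, let $Y_I$ be the set of all feet of the spiders $F_i$ with $i\in I$. Each spider has $j$ feet, so (ii) gives $j|I|\le j(k-2)|Y_I|$, that is, $|I|\le (k-2)|Y_I|$. By Hall's theorem, applied with $k-2$ copies of each vertex, we can select a foot $y_i$ of each spider $F_i$ so that no vertex is selected more than $k-2$ times.

Start with the path obtained from $F_0$ by deleting an edge. For $i=1,\dots,m$, add the tree obtained from $F_i$ by deleting all feet except~$y_i$. It meets the tree built so far exactly in~$y_i$, so the final graph $T$ is a spanning tree of~$G$. By~(i), a branch has degree at most $j\le k$ in~$T$. Any other vertex $u$ receives at most two edges from the first member containing it, and one more for each $i$ with $y_i=u$. Hence $d_T(u)\le 2+(k-2)=k$. \qed

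\subsection{Proof of Corollary~\ref{local}}

Neither the construction in Subsection~\ref{spider_sec} nor inequality~\eqref{feet} uses star-freeness. Moreover, $F_0,\dots,F_m$ are edge-disjoint, and a vertex $u$ has degree at least two in the first member containing it. So $u$ is a foot of at most $s(u)$ spiders. With $Y_I$ as above, we get $j|I|\le\sum_{u\in Y_I}s(u)$, and Hall's theorem applies with $\lceil s(u)/j\rceil$ copies of each vertex~$u$. In the tree constructed as in Subsection~\ref{main_sec}, a branch has degree at most~$j$, and any other vertex $u$ has degree at most $\lceil s(u)/j\rceil+2$. \qed

\end{document}
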